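\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[authoryear]{natbib}

\def\A{\bm{A}} \def\B{\bm{B}} \def\C{\bm{C}} \def\N{\bm{N}}
\def\vb{\bm{b}} \def\vc{\bm{c}} \def\ve{\bm{e}} \def\one{\bm{1}}
\def\PHI{\bm{\Phi}} \def\tr{\mathrm{t}} \def\R{\mathbf{R}}
\def\cI{\mathcal{I}} \def\cT{\mathcal{T}} \def\cM{\mathcal{M}}
\def\cG{\mathcal{G}} \def\cA{\mathcal{A}} \def\O{\mathcal{O}}
\def\QED{\hfill$\Box$\medskip}

\begin{document}

\title{On the number of stages of\\ diagonally implicit Runge--Kutta methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diagonally implicit Runge--Kutta method of order $p$ with non-zero diagonal has at least $p(p+2)/8$ stages. The bound is attained for every even $p$, and $L$-stable singly diagonally implicit methods come within $\O(p)$ stages of it for every $p$.
\end{abstract}

\noindent{\bf Keywords:} minimal number of stages, order barriers, diagonally implicit Runge--Kutta methods

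\noindent{\bf MSC Classification:} 65L05, 65L06, 65L20

\bigskip

An $s$-stage Runge--Kutta method with coefficients $\A=[a_{ij}]$, weights $\vb=[b_j]$, and nodes $c_i=\sum_j a_{ij}$ advances the solution of $y'=f(y)$, $y(0)=y_0$, by the rule
\[
 Y_i=y_0+h\sum_{j=1}^s a_{ij}f(Y_j),\qquad y_1=y_0+h\sum_{j=1}^s b_jf(Y_j).
\]
It has \emph{order} [at least] $p$ if $y_1-y(h)=\O(h^{p+1})$ for every smooth system.

The method is \emph{diagonally implicit} (DIRK) if $\A$ is lower triangular and all $a_{ii}\ne0$. It is \emph{singly} diagonally implicit (SDIRK) if, moreover, all $a_{ii}$ are equal to one number $\gamma$. The name EDIRK will be used when $a_{11}=0$ and the other diagonal entries are non-zero. A method is \emph{stiffly accurate} if $\vb$ is the last row of $\A$. In all these methods the stages are solved for one at a time, which makes them a standard choice for stiff problems (see, \emph{e.g.}, \citep{Ale77}, \citep[s.~IV.6]{HW96}, \citep{KC16}).

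How many stages a DIRK method needs for order $p$ has been asked since the 1970s. The known general barrier is $s\ge p-1$. It holds because the stability function has only real poles \citep{NW77}. Methods with $p=s+1$ exist for $s\le3$ \citep{Nor74,Cro75}, and N{\o}rsett conjectured that there is no such SDIRK method for even $s>2$ (see \citep{Ale77}). There are methods of order $5$ with $5$ stages \citep{CS79}, and numerically found $A$-stable methods of orders $6$, $7$, and $8$ with $6$, $9$, and $13$ stages \citep{AK24}. For any even $p$, extrapolation of the implicit midpoint rule uses $p(p+2)/8$ stages, but it is not singly implicit and in general not $A$-stable. The known lower bound is thus linear in $p$, and the known upper bound is quadratic.

This work shows that the quadratic bound is the true one. Let
\[
 S(p)=\Bigl\lceil\frac{p(p+2)}8\Bigr\rceil,\qquad S_c(p)=\Bigl\lfloor\frac{(p+1)^2}4\Bigr\rfloor .
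\]
The following is proved.
\begin{itemize}
\item A DIRK method of order $p$ has at least $S(p)$ stages, and this is exact for even $p$. Order $s+1$ is therefore impossible for all $s\ge4$, which contains N{\o}rsett's conjecture. There are similar sharp bounds for stiffly accurate and EDIRK methods.
\item For every $p$, the least number of stages of a DIRK or SDIRK method with dense output of order $p$ is exactly $S_c(p)$.
\item For every $p$ and $\gamma\ne0$ there is an SDIRK method of order $p$ with at most $S(p)+p$ stages. There is also an $L$-stable, stiffly accurate one with $S(p)+\O(p)$ stages.
\end{itemize}
The minimal number of stages is thus $p^2/8+\O(p)$ in each of the classes of DIRK, SDIRK, $A$-stable, and $L$-stable methods. The $\O(p)$ term is not determined for the last three classes. For DIRK methods of odd order the minimum is only shown to lie between $S(p)$ and $S(p+1)$.

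The approach is taken from the construction of a $15$-stage explicit method of order $10$ in \citep{Ste25}. There the order conditions are orthogonality relations between a filtration of column vectors (Q-type) and a filtration of row vectors (D-type). A duality exchanges the two types, and errors cancel within clusters of stages that share a node. (See \citep{HH26} for an extension to explicit methods of higher order.)

The order conditions are recalled in Section~1. The barrier is obtained in Section~2 by counting dimensions in the two filtrations, and is shown to be attained in Section~3. An opening made of node clusters is built in Section~4 and is joined to its dual in Section~5. The resulting methods are made $L$-stable in Section~6. Section~7 compares the bounds with known methods.

\section{Order conditions}

Let $\one$ be the column of ones, $\ve_i$ the $i$th unit column, $\vc=\A\one$, and $\C=\mathrm{diag}(\vc)$. Products and powers of columns are element-wise. On polynomials in $\tau$ define
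\[
 (\cI g)(\tau)=\int_0^\tau g(\theta)\,d\theta,\qquad (\cT g)(\tau)=\tau g(\tau).
\]
To a rooted tree $\tr$ with $|\tr|$ vertices correspond a column $\PHI(\tr)$ and a monomial $\varphi(\tr)$ of degree $|\tr|-1$. They are given by $\PHI(\bullet)=\one$, $\varphi(\bullet)=1$, and
\[
 \PHI([\tr_1\ldots\tr_n])=\prod_m\A\PHI(\tr_m),\qquad \varphi([\tr_1\ldots\tr_n])=\prod_m\cI\varphi(\tr_m).
\]
The expansions of $f(Y_i)$ and $f(y(h\tau))$ in $h$ are sums over trees. Their terms are $h^{|\tr|-1}\Phi_i(\tr)$ and $h^{|\tr|-1}\varphi(\tr)(\tau)$, respectively, multiplied by the same normalized elementary differential. A method has order $p$ if and only if
\begin{equation}\label{oc}
 \vb\,\PHI(\tr)=\int_0^1\varphi(\tr)\,d\tau\quad\text{whenever }|\tr|\le p
\end{equation}
(see \citep[ch.~3]{But16}, \citep[s.~II.2]{HNW93}). It has \emph{dense output of order $p$} if for every $\theta\in[0,1]$ there is a row $\vb(\theta)$ that satisfies eq.~(\ref{oc}) with $\int_0^\theta$ in place of $\int_0^1$.

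Let $w$ be a word of length $|w|$ in two letters. Substituting matrices or operators for the letters gives $w(\A,\C)$ and $w(\cI,\cT)$.

\medskip
{\bf Statement 1.1.} For any word $w$ there is a tree $\tr$ with $|\tr|=|w|+1$, $\PHI(\tr)=w(\A,\C)\one$, and $\varphi(\tr)=w(\cI,\cT)1$.

\emph{Proof:} The first letter replaces $\tr$ by $[\tr]$. The second attaches a leaf to the root, as $\A\one=\vc$ and $\cI1=\tau$. \QED

The constructions below are verified through the following statement.

\medskip
{\bf Statement 1.2.} Let $\cA$ be a commutative algebra with a filtration $\cA_0\subseteq\cA_1\subseteq\ldots$, where $1\in\cA_0$ and $\cA_k\cA_l\subseteq\cA_{k+l}$. Let $\cM$ be a linear operator with $\cM\cA_k\subseteq\cA_{k+1}$. Let $e:\cA\to\R^s$ and $\pi:\cA\to\R[\tau]$ be unital homomorphisms such that $\pi\cM=\cI\pi$ on $\cA$ and $e\cM=\A e$ on $\cA_m$. Then for any tree with $|\tr|\le m+2$ there is $u\in\cA_{|\tr|-1}$ with $e(u)=\PHI(\tr)$ and $\pi(u)=\varphi(\tr)$.

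\emph{Proof:} Set $u(\bullet)=1$ and $u([\tr_1\ldots\tr_n])=\prod_i\cM u(\tr_i)$, and use induction. \QED

\section{Order barriers}

Evaluating on a monomial $\tau^j$ shows that
\begin{equation}\label{rel}
 \cT\cI-\cI\cT-\cI^2=0 .
\end{equation}
The counterpart of the left-hand side in a Runge--Kutta method is the matrix
\[
 \N=\C\A-\A\C-\A^2 .
\]
By eq.~(\ref{rel}), $\N$ produces vectors of Q-type, \emph{i.e.}, combinations of the columns $\PHI(\tr)$ whose exact counterpart is zero. For example, $\N\one=\vc^2-2\A\vc$. If $\A$ is lower triangular, then so is $\N$, and its diagonal entries are $-a_{ii}^2$. In a DIRK method $\N$ is therefore invertible, so each level of the column filtration reappears two levels later as a space of Q-type vectors.

Barriers from ranks of products of rows and columns go back to \citep{But65}. Dimensions of mutually orthogonal subspaces are counted in \citep{BKSS24} to bound the weak stage order.

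\medskip
{\bf Definition 2.} A method is of \emph{class} $(\kappa,\sigma)$ if it is a DIRK method for $\kappa=0$ or an EDIRK method for $\kappa=1$, and if it is stiffly accurate for $\sigma=1$. The value $\sigma=0$ imposes nothing. Such a method has $s-\kappa$ implicit stages.

\medskip
{\bf Theorem 2.1.} A method of class $(\kappa,\sigma)$ and order $p$ has at least $S(p+\sigma-\kappa)$ implicit stages.

\emph{Proof:} Let $q=p+\sigma-\kappa$. If $\sigma=0$, set $\bm r=\vb$ and $\ell(g)=\int_0^1g\,d\tau$. If $\sigma=1$, set $\bm r=\ve_s^{\mathrm T}$ and $\ell(g)=g(1)$. In both cases
\begin{equation}\label{words}
 \bm r\,w(\A,\C)\one=\ell\bigl(w(\cI,\cT)1\bigr)\quad\text{for }|w|\le p-1+\sigma=q-1+\kappa .
\end{equation}
For $\sigma=0$ this is eq.~(\ref{oc}) with Statement~1.1. For $\sigma=1$ it follows from the case $\sigma=0$, because $\ve_s^{\mathrm T}\C=\ve_s^{\mathrm T}$ and $\ve_s^{\mathrm T}\A=\vb$.

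For $0\le m\le q-1$ define the spaces of columns and of rows
\begin{align*}
 V_m&=\mathrm{span}\{w(\A,\C)\one:\ \kappa\le|w|\le m+\kappa\},\\
 W_m&=\mathrm{span}\{\bm r\,w(\A,\C):\ |w|\le q-1-m\},
\end{align*}
and let $V_{-1}=V_{-2}=\{\bm0\}$. Let $Z_m$ consist of the vectors of $V_m$ that are annihilated by $W_m$.

First, $\dim V_m-\dim Z_m\ge\min(m+1,q-m)$. Indeed, $V_m$ contains the $m+1$ columns $\vc^j$ with $\kappa\le j\le m+\kappa$. The space $W_m$ contains the rows $\vb\C^i$ with $0\le i<q-m-\sigma$, preceded by $\ve_s^{\mathrm T}$ if $\sigma=1$. This makes $q-m$ rows. The products are $\vb\C^i\vc^j=1/(i+j+1)$ and $\ve_s^{\mathrm T}\vc^j=1$. A non-trivial combination of the first $n$ of these rows gives a non-zero rational function of $j$ whose numerator has degree less than $n$. It cannot vanish at $n$ distinct values of $j$. The matrix of products thus has rank $\min(m+1,q-m)$.

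Second, $\N V_{m-2}\subseteq Z_m$. The inclusion in $V_m$ is clear. For words $w$ and $w'$ with $|w|\le q-1-m$ and $|w'|\le m-2+\kappa$, eqs.~(\ref{words}) and (\ref{rel}) give
\[
 \bm r\,w(\A,\C)\,\N\,w'(\A,\C)\one=0 .
\]

Third, $\N$ is injective on each $V_m$. For $\kappa=0$ it is invertible. For $\kappa=1$ the first rows of $\A$ and $\C$ vanish, so $V_m\subseteq\mathrm{span}(\ve_2,\ldots,\ve_s)$. On that subspace $\N$ is triangular with non-zero diagonal. In both cases also $\dim V_m\le s-\kappa$.

Together these give
\begin{equation}\label{growth}
 \dim V_m\ge\dim V_{m-2}+\min(m+1,q-m).
\end{equation}
Summing over $m$,
\[
 2(s-\kappa)\ge\dim V_{q-1}+\dim V_{q-2}\ge\sum_{m=0}^{q-1}\min(m+1,q-m)=S_c(q)\ge\frac{q(q+2)}4 ,
\]
and $s-\kappa$ is an integer. \QED

{\bf Statement 2.} An $s$-stage DIRK method cannot have order $s+1$ if $s\ge4$, nor order $s$ if $s\ge7$.

\emph{Proof:} One has $p(p+2)/8>p-1$ for $p\ge5$, and $p(p+2)/8>p$ for $p\ge7$. \QED

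{\bf Theorem 2.2.} A DIRK method with dense output of order $p$ has at least $S_c(p)$ stages.

\emph{Proof:} Take $V_m$ as above with $\kappa=0$ and $m\le p-1$. Map a column $\bm v$ to the function $\theta\mapsto\vb(\theta)\bm v$. The image of $V_m$ contains $\theta,\ldots,\theta^{m+1}$, and the kernel contains $\N V_{m-2}$ by eq.~(\ref{rel}). So $\dim V_m\ge\dim V_{m-2}+m+1$, and $s\ge p+(p-2)+(p-4)+\ldots=S_c(p)$, where the sum runs over positive terms. \QED

Both proofs hold for complex coefficients as well, and neither assumes anything about stability.

\section{Methods that attain the barriers}

The methods of this section are extrapolations of the implicit midpoint and trapezoidal rules, which are classical (see \citep{Gra65}, \citep[s.~IV.9]{HW96}). What is needed here is their exact stage count in each class, and a stiffly accurate form.

Consider $\cA=\R[\tau,\varepsilon]$. Give $\tau$ weight $1$ and $\varepsilon$ weight $2$, and let $\cA_k$ be the polynomials of weighted degree at most $k$. Write $\varepsilon=\delta^2$ and $X=\frac12\delta\,\partial_\tau$. Define
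\[
 \cM u=(X\coth X)\,\cI u-\lambda(u),\qquad \cG u=\frac{X}{\sinh X}\,\cI u-\lambda(u).
\]
Here $\lambda(u)\in\R[\varepsilon]$ is chosen so that $\cG u$ vanishes at $\tau=0$ if $\kappa=0$, and so that $\cM u$ vanishes at $\tau=0$ if $\kappa=1$.

Both series are even in $X$, and $X^2=\frac14\varepsilon\,\partial_\tau^2$ does not raise the weighted degree. So $\cM$ and $\cG$ map $\cA_k$ to $\cA_{k+1}$, and both reduce to $\cI$ at $\varepsilon=0$. The shift by $\pm\delta/2$ is $\cosh X\pm\sinh X$, and $X\cI u=\frac12\delta u$. Therefore
\begin{equation}\label{shift}
 (\cG u)(\tau\pm\tfrac12\delta)=(\cM u)(\tau)\pm\tfrac12\delta\,u(\tau).
\end{equation}
Consider the nodes $c_i=\bigl(i-\frac12(1+\kappa)\bigr)\delta$. By eq.~(\ref{shift}),
\begin{equation}\label{block}
\begin{aligned}
 (\cM u)(c_1)&=\tfrac12(1-\kappa)\,\delta\,u(c_1),\\
 (\cM u)(c_{i+1})&=(\cM u)(c_i)+\tfrac12\delta\bigl(u(c_i)+u(c_{i+1})\bigr).
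\end{aligned}
\end{equation}
These relations express $(\cM u)(c_i)$ as $\sum_{j\le i}a_{ij}u(c_j)$. The coefficients $a_{ij}$ are those of repeated midpoint steps if $\kappa=0$, and of repeated trapezoidal steps if $\kappa=1$.

\medskip
{\bf Theorem 3.} If $p+\sigma-\kappa=2k$ with $k\ge1$, then there is a method of class $(\kappa,\sigma)$ and order $p$ with $S(2k)=k(k+1)/2$ implicit stages.

\emph{Proof:} Let block $n$ consist of the first $n+\kappa$ stages of eq.~(\ref{block}) with
\[
 \delta=\delta_n=\frac1{n+(\kappa-\sigma)/2}.
\]
It has $n$ implicit stages, and its last node is $1-\frac12(1-\sigma)\delta_n$. Use the blocks $n=1,\ldots,k$, and also the block $n=0$ if $(\kappa,\sigma)=(1,0)$. Let $\A$ be the block diagonal matrix made of them. For $\kappa=1$ the first stages of all blocks equal $y_0$, and they are merged into one stage at the end.

Let $e(u)$ be the column of the values $u(c_i,\delta_n^2)$, and let $\pi(u)=u(\tau,0)$. Statement~1.2 applies for every $m$.

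Let $\vb_n$ be the last row of block $n$, with $\frac12(1-\sigma)\delta_n$ added to its diagonal entry. By eq.~(\ref{shift}), $\vb_n\,e(u)=P_u(\delta_n^2)$. Here $P_u(\varepsilon)$ is the value at $\tau=1$ of $\cG u$ if $\sigma=0$, and of $\cM u$ if $\sigma=1$. In both cases $P_u(0)=\int_0^1\pi(u)\,d\tau$.

For $u\in\cA_{p-1}$ the degree of $P_u$ is less than the number of blocks:
\begin{itemize}
\item If $\kappa=\sigma$, then $p=2k$. The polynomial $\cG u$ or $\cM u$ that defines $P_u$ lies in $\cA_{2k}$ and is divisible by $\tau$, so $\deg P_u\le k-1$.
\item If $(\kappa,\sigma)=(0,1)$, then $p=2k-1$ and $\deg P_u\le k-1$.
\item If $(\kappa,\sigma)=(1,0)$, then $p=2k+1$ and $\deg P_u\le k$. There are $k+1$ blocks.
\end{itemize}
Let $\omega_n$ be the Lagrange weights for extrapolation from the distinct points $\delta_n^2$ to $\varepsilon=0$. Then $\vb=\sum_n\omega_n\vb_n$ satisfies eq.~(\ref{oc}). This completes the case $\sigma=0$.

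For $\sigma=1$ the method is not yet stiffly accurate. The last stages $i_n$ of the blocks form a cluster at the node $1$. Order the blocks so that $i_k=s$, and let $\bm x=\sum_n\omega_n\ve_{i_n}^{\mathrm T}$. An element of $\cA_{p-1}$ has degree at most $k-1$ in $\varepsilon$, so $\bm x\,\PHI(\tr)=\varphi(\tr)(1)$ for $|\tr|\le p$.

Replace both $\vb$ and the last row of $\A$ by
\[
 \vb'=\vb+a_{ss}(\ve_s^{\mathrm T}-\bm x).
\]
Since $b_s=\omega_ka_{ss}$, the diagonal entry is unchanged: $b'_s=a_{ss}$. The new columns $\PHI'(\tr)$ differ from $\PHI(\tr)$ only in the last component.

Suppose $|\tr|\le p$ and $\Phi'_s(\tr)=\varphi(\tr)(1)$, which is true for $\tr=\bullet$. Then
\[
 \vb'\PHI'(\tr)=\vb'\PHI(\tr)+a_{ss}\bigl(\bm x\,\PHI(\tr)-\Phi_s(\tr)\bigr)=\vb\,\PHI(\tr)=\int_0^1\varphi(\tr)\,d\tau .
\]
As $\Phi'_s([\tr_1\ldots\tr_n])=\prod_m\vb'\PHI'(\tr_m)$, the supposition passes from subtrees to a tree. By induction the new method has order $p$. \QED

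\section{An opening made of node clusters}

Extrapolation relies on having different diagonal entries in different blocks. With a single value $\gamma$, its role is taken by repeated sweeps over the same nodes, each sweep two stages shorter than the previous one. This is a form of deferred correction \citep{Fox47}. That the midpoint rule gains two orders per correction is known (see, \emph{e.g.}, \citep{KB22}).

In this section $\cM$ is the operator of Section~3 with $\kappa=0$ and $\delta=2\gamma$, acting on $\R[\tau]$. The nodes are $c_i=(2i-1)\gamma$. Before $\varepsilon$ is given a value, $(\cM-\cI)g$ is divisible by $\varepsilon$ and has weighted degree at most $\deg g+1$. Hence
\begin{equation}\label{lower}
 \deg\cM g\le\deg g+1,\qquad\deg(\cI-\cM)g\le\deg g-1 ,
\end{equation}
where a negative degree means the zero polynomial.

\medskip
{\bf Theorem 4.} For any $K\ge1$ and $\gamma\ne0$ there is an SDIRK matrix $\A$ with diagonal $\gamma$ and $s=S_c(K)$ stages, and a linear map $\Pi$ from $\R^s$ to the polynomials of degree less than $K$, such that
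\begin{equation}\label{Pi}
 \Pi\,\PHI(\tr)=\varphi(\tr)\quad\text{whenever }|\tr|\le K .
\end{equation}
All the entries $a_{i+1,i}$ are non-zero. The map $\cI\Pi$ gives dense output of order $K$, so Theorem~2.2 is sharp for every order.

\emph{Proof:} Consider sequences of polynomials $u=(u^{(1)},u^{(2)},\ldots)$, multiplied term by term. Set $u^{(0)}=0$ and $\Delta_ju=u^{(j)}-u^{(j-1)}$. Let $\cA_k$ consist of the sequences with
\[
 \deg\Delta_ju\le k-2(j-1)\quad\text{for all }j\ge1,
\]
and let $\cA$ be the union of the $\cA_k$. The identity $\Delta_j(uv)=(\Delta_ju)\,v^{(j)}+u^{(j-1)}\Delta_jv$ shows that $\cA_k\cA_l\subseteq\cA_{k+l}$. Every sequence in $\cA$ is eventually constant, and $\pi(u)$ is defined as its final value.

Define an operator $\hat\cM$ by
\[
 (\hat\cM u)^{(j)}=\cI u^{(j-1)}+\cM\Delta_ju .
\]
Then $\Delta_j\hat\cM u=\cM\Delta_ju+(\cI-\cM)\Delta_{j-1}u$, with $\Delta_0u=0$. By eq.~(\ref{lower}), $\hat\cM\cA_k\subseteq\cA_{k+1}$. Also $\pi\hat\cM=\cI\pi$.

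The stages are the pairs $(j,i)$ with $j\ge1$ and $1\le i\le n_j=K-2(j-1)$, in lexicographic order. There are $S_c(K)$ of them. Let $e(u)_{j,i}=u^{(j)}(c_i)$. For $u\in\cA_{K-1}$ one has $\deg\Delta_ju<n_j$, so $\Delta_ju$ is found by interpolation from $u^{(j-1)}$ and the values in sweep $j$. Thus $e:\cA_{K-1}\to\R^s$ is a bijection, and $u^{(j)}$ depends only on the sweeps $1,\ldots,j$.

With $e^{-1}$ the inverse of this bijection, set $\A=e\hat\cM e^{-1}$ and $\Pi=\pi e^{-1}$. Statement~1.2 with $m=K-1$ gives eq.~(\ref{Pi}). By eq.~(\ref{block}),
\[
 \bigl(\A e(u)\bigr)_{j,i}=(\cI u^{(j-1)})(c_i)+2\gamma\sum_{l<i}(\Delta_ju)(c_l)+\gamma\,(\Delta_ju)(c_i),
\]
where $(\Delta_ju)(c_l)=e(u)_{j,l}-u^{(j-1)}(c_l)$. So $\A$ is lower triangular with diagonal $\gamma$.

Within a sweep the subdiagonal entries equal $2\gamma$. If sweep $j+1$ exists, then $n_j\ge3$. Let $g$ be the Lagrange polynomial that equals $1$ at $c_{n_j}$ and vanishes at $c_1,\ldots,c_{n_j-1}$. The entry in row $(j+1,1)$ and column $(j,n_j)$ is $\int_0^\gamma g\,d\tau$. It is non-zero, as $g$ has no roots strictly between $0$ and $\gamma$. \QED

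\section{A family of SDIRK methods of any order}

An opening as in Theorem~4 that reaches order $p$ by itself has about $p^2/4$ stages. The count is halved by stopping it at order $p/2$, after which only terms linear in the error matter, and removing those terms with the dual of a second opening.

The dual is the transposed and reflected method of \citep{ST83} and \citep[s.~3]{Ste25}. It is used here without dividing by the weights, so zero weights cause no difficulty. Correcting an output by an adjoint-weighted residual is also a known idea \citep{PG00}.

\medskip
{\bf Statement 5.} For any $K'\ge1$ and $\gamma\ne0$ there are matrices $\A_*$ and $\C_*$ of size $S_c(K')$, and a linear map $\iota$ from polynomials to columns, with the following properties. The matrix $\A_*$ is lower triangular with diagonal $\gamma$, the matrix $\C_*$ is diagonal, and
\begin{equation}\label{dual}
 \one^{\mathrm T}w(\A_*,\C_*)\,\iota(r)=\int_0^1w(\cI,\cT)\,r\,d\tau
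\end{equation}
for all words with $|w|<K'$ and all polynomials $r$, of any degree.

\emph{Proof:} Take $\A$, $\C$, and $\Pi$ from Theorem~4 with $K'$ in place of $K$. Let $\A_*=\A^{\mathrm T}$ and $\C_*=\bm I-\C$. Define $\iota(r)$ by
\[
 \iota(r)^{\mathrm T}\bm v=\int_0^1r(1-\tau)\,(\Pi\bm v)(\tau)\,d\tau .
\]
Let $\bar w$ be the word $w$ read backwards. The left-hand side of eq.~(\ref{dual}) is $\iota(r)^{\mathrm T}\bar w(\A,\bm I-\C)\one$. By Statement~1.1 and eq.~(\ref{Pi}) it equals
\[
 \int_0^1r(1-\tau)\,\bigl(\bar w(\cI,1-\cT)1\bigr)(\tau)\,d\tau .
\]
The reflection $\tau\mapsto1-\tau$ turns $\cI$ and $1-\cT$ into the adjoints of $\cI$ and $\cT$ in $L^2(0,1)$. So this is the right-hand side of eq.~(\ref{dual}). Reversing the order of the stages makes $\A_*$ lower triangular. \QED

{\bf Theorem 5.} For any $p\ge2$ and $\gamma\ne0$ there is an SDIRK method of order $p$ with diagonal $\gamma$ and at most $S(p)+p$ stages.

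\emph{Proof:} Let $K=\lfloor p/2\rfloor$ and $K'=p-1-K$. Then $2K+2\ge p$. If $p=2k$, then $S_c(K)+S_c(K')=k(k+1)/2=S(p)$. If $p=2k-1$, the sum is $2\lfloor k^2/4\rfloor\le S(p)$. The method has three parts, with $S_c(K)$, $p$, and $S_c(K')$ stages. For $p=2$ the last part is empty.

All quantities below are formal series in $h$ whose coefficients are vector-valued polynomials in $\tau$. Call a series \emph{graded} if the coefficient of $h^k$ has degree at most $k$. If a graded series has constant term $y_0$, then $f$ of it is graded. The exact solution $y(h\tau)$ is denoted by $y$. It is graded and satisfies $y=y_0+h\,\cI f(y)$.

\smallskip
\emph{Opening.} Take the stages $Y_i$ of Theorem~4. Let $\tilde g$ be the result of applying $\Pi$ to the values $f(Y_i)$, and let $\tilde y=y_0+h\,\cI\tilde g$. By eq.~(\ref{Pi}),
\[
 \tilde g=f(y)+\O(h^K),\qquad\tilde y=y+\O(h^{K+1}).
\]
Since $\deg\tilde g<K$, both series are graded.

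\smallskip
\emph{Middle.} The equation
\[
 \hat Y(\tau)=\tilde y(\tau)+\gamma h\bigl(f(\hat Y(\tau))-\tilde g(\tau)\bigr)
\]
is solved order by order in $h$. Its solution is graded, and $\hat Y=y+\O(h^{K+1})$. Take as stages the values $\hat Y(\theta_1),\ldots,\hat Y(\theta_p)$ at any $p$ distinct points. Each of them has diagonal coefficient $\gamma$.

Let $\hat g$ be the polynomial of degree less than $p$ that interpolates the values $f(\hat Y(\theta_l))$. As $f(\hat Y)$ is graded, $\hat g=f(\hat Y)+\O(h^p)$. Define
\[
 \bar y=\tilde y+\gamma h(\hat g-\tilde g),\qquad r=y_0+h\,\cI\hat g-\bar y .
\]
The polynomials $\bar y-y_0$, $h\hat g$, and $r$ are linear combinations of the values of $hf$ already computed, with coefficients that do not depend on $h$ or $f$. Since $\bar y=\hat Y+\O(h^{p+1})$,
\[
 f(\bar y)=\hat g+\O(h^p),\qquad\eta:=y-\bar y=\O(h^{K+1}),\qquad r=\O(h^{K+1}).
\]

Let $J=f'(y)=\sum_mh^m\tau^mJ_m$. Terms quadratic in $\eta$ are $\O(h^{2K+2})$, and hence $\O(h^p)$. So $f(y)-\hat g=J\eta+\O(h^p)$ and $\eta=r+h\,\cI J\eta+\O(h^{p+1})$. Therefore
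\begin{equation}\label{exact}
 y(h)=y_0+h\int_0^1\hat g\,d\tau+h\sum_{n\ge0}\int_0^1J(h\,\cI J)^nr\,d\tau+\O(h^{p+1}).
\end{equation}

\smallskip
\emph{Closing.} Take $\A_*=[a^*_{ij}]$, $\C_*=\mathrm{diag}(c^*_i)$, and $\iota$ from Statement~5. The last stages and the output are
\begin{align*}
 Y^*_i&=\bar y(c^*_i)+\iota(r)_i+h\sum_ja^*_{ij}\bigl(f(Y^*_j)-\hat g(c^*_j)\bigr),\\
 y_1&=y_0+h\int_0^1\hat g\,d\tau+h\sum_i\bigl(f(Y^*_i)-\hat g(c^*_i)\bigr).
\end{align*}
These are again Runge--Kutta stages with diagonal coefficient $\gamma$.

The differences $E_i=Y^*_i-\bar y(c^*_i)$ are $\O(h^{K+1})$. As before, $f(Y^*_i)-\hat g(c^*_i)=J(c^*_i)E_i+\O(h^p)$. Solving for $E$ gives
\begin{equation}\label{numer}
 y_1=y_0+h\int_0^1\hat g\,d\tau+h\sum_{n\ge0}\one^{\mathrm T}J(\C_*)\bigl(h\A_*J(\C_*)\bigr)^n\iota(r)+\O(h^{p+1}).
\end{equation}

Expand $J$ in eqs.~(\ref{exact}) and (\ref{numer}). The terms of both sums are indexed by the words $w(\cI,\cT)=\cT^{m_0}\cI\cT^{m_1}\cdots\cI\cT^{m_n}$. Each term is $h^{|w|+1}J_{m_0}\cdots J_{m_n}$ applied to one of the two sides of eq.~(\ref{dual}). The terms with $|w|<K'$ agree. The others are $\O(h^{K'+K+2})=\O(h^{p+1})$. \QED

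\section{$L$-stable methods}

The stability function $R$ is the value of $y_1$ for $f(y)=\lambda y$ and $y_0=1$, regarded as a function of $z=h\lambda$. A method is \emph{$L$-stable} if $|R|\le1$ for $\mathrm{Re}\,z\le0$ and $R\to0$ as $z\to\infty$. For an SDIRK method with $\gamma>0$ it is convenient to use the variable
\[
 u=\frac{-\gamma z}{1-\gamma z},\qquad 1-u=\frac1{1-\gamma z}.
\]
The left half-plane is mapped to the disk $|u-\frac12|\le\frac12$, and $z=\infty$ corresponds to $u=1$.

Let $\B=\A-\gamma\bm I$, and let $n$ be the least integer with $\B^n\one=\bm0$. The vectors $\one,\B\one,\ldots,\B^{n-1}\one$ are linearly independent. A short chain of extra stages, all but the first at the node $1$, allows the stability function to be prescribed.

\medskip
{\bf Statement 6.1.} Consider an SDIRK method of order $p$. Let $R$ be a real polynomial in $u$ of degree at most $n+p+1$ that vanishes at $u=1$ and equals $e^z+\O(z^{p+1})$. Then $p+1$ stages can be added so that the result is a stiffly accurate SDIRK method of order $p$ with stability function $R$.

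\emph{Proof:} Let $y_1$ be the output of the given method. For a row $\bm d$ to be chosen, add the stages
\begin{align*}
 Z_1&=y_1+h\sum_jd_jf(Y_j)+\gamma hf(Z_1),\\
 Z_m&=y_1+\gamma h\bigl(f(Z_m)-f(Z_{m-1})\bigr),\qquad 2\le m\le p+1,
\end{align*}
and output $Z_{p+1}$. By induction $Z_m-y_1=\O(h^m)$, so the order is $p$ for any $\bm d$.

For $f(y)=\lambda y$ and $y_0=1$, the column $\bm Y$ of the old stages satisfies
\[
 z\bm Y=z(\bm I-z\A)^{-1}\one=\sum_{m=0}^{n-1}(-u/\gamma)^{m+1}\B^m\one .
\]
So the old stability function $R_0$ has degree at most $n$ in $u$. Also $D=z\,\bm d\bm Y$ can be made equal to any real polynomial in $u$ of degree at most $n$ without constant term.

The new stages satisfy $Z_1-R_0=(1-u)D-uR_0$ and $Z_m-R_0=u\,(Z_{m-1}-R_0)$. Thus $Z_{p+1}=R$ if
\[
 D=\frac{R-R_0+u^{p+1}R_0}{u^p(1-u)} .
\]
The numerator is divisible by $u^{p+1}$, vanishes at $u=1$, and has degree at most $n+p+1$. So this $D$ is admissible. \QED

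A suitable $R$ is obtained by damping a Taylor polynomial with the maximally flat filter of \citep{Her71}. The constants are not optimized.

\medskip
{\bf Statement 6.2.} Let $k\ge1$, $M=200k$, and $\gamma=1/(2M)$. There is a real polynomial $R$ in $u$ of degree less than $402k$ that vanishes at $u=1$, equals $e^z+\O(z^{2k})$, and satisfies $|R|\le1$ for $\mathrm{Re}\,z\le0$.

\emph{Proof:} Let $v=1-2u=(1+\gamma z)/(1-\gamma z)$ and $x=-u^2/v$. For imaginary $z$ one has $|v|=1$ and $x=|u|^2\in[0,1)$. Consider
\[
 g=e^zv^{-M}=e^{M\psi(u)},\qquad
 \psi(u)=-\frac{2u}{1-u}-\log(1-2u)=\sum_{j\ge3}\Bigl(\frac{2^j}j-2\Bigr)u^j .
\]
The Taylor coefficients of $g$ in $u$ are non-negative, and the series converges for $|u|<\frac12$. Since $200\,\psi(\frac17)=200\,(\log\frac75-\frac13)<0.63<\log2$, the value of $g$ at $u=\frac17$ is less than $2^k$.

Let $T$ be the sum of the terms of this series of degree less than $2k$. Let $z$ be imaginary, so that $|g|=1$. If $|u|\le\frac17$, then $|g-T|\le2^k(7|u|)^{2k}$. If $|u|\ge\frac17$, then $|T|\le2^k(7|u|)^{2k}$. In both cases
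\begin{equation}\label{T}
 |T|\le1+(98x)^k .
\end{equation}

Let $\beta_j=\binom Mjx^j(1-x)^{M-j}$ and $W=\beta_0+\ldots+\beta_{k-1}$. For $j<k$ and $0\le x<1$,
\[
 \beta_{j+k}=\beta_j\Bigl(\frac x{1-x}\Bigr)^k\prod_{l=1}^k\frac{M-j-l+1}{j+l}
 \ge\beta_j\,x^k\Bigl(\frac{M-2k}{2k}\Bigr)^k=\beta_j\,(99x)^k .
\]
With eq.~(\ref{T}) this gives $W|T|\le\beta_0+\ldots+\beta_{2k-1}\le1$ for imaginary $z$.

Set $R=v^MWT$. As $v^Mx^j=v^{M-j}(-u^2)^j$ for $j\le M$, this is a real polynomial in $u$ of degree at most $2M+2k-1=402k-1$. It vanishes at $u=1$, where $x=1$. It is bounded by $1$ on the circle $|u-\frac12|=\frac12$, and hence on the disk. Finally, $W=1+\O(u^{2k})$ and $T=g+\O(u^{2k})$, so $R=e^z+\O(z^{2k})$. \QED

{\bf Theorem 6.} For every $p\ge2$ there is an $L$-stable, stiffly accurate SDIRK method of order $p$ with at most $S(p)+202p+401$ stages. For $p\ge3200$ there is one with at most $S(p)+2p+1$ stages.

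\emph{Proof:} Take $R$ and $\gamma$ from Statement~6.2 with $k=\lfloor p/2\rfloor+1$. Then $\deg R\le201p+401$. Take the method of Theorem~5 with this $\gamma$. Statement~6.1 applies once $n\ge200p+400$.

The number $n$ is increased by $1$ by appending a stage of zero weight whose row of $\B$ is not orthogonal to $\B^{n-1}\one$. At most $200p+400$ such stages are needed, which gives the first bound.

The leading block of $\B$ comes from Theorem~4, and all its subdiagonal entries are non-zero. So $n\ge S_c(\lfloor p/2\rfloor)\ge\lfloor(p+1)^2/16\rfloor$. For $p\ge3200$ this is at least $200p+400$, and nothing needs to be appended. \QED

\section{Comparison with known methods}

The bounds of Theorem~2.1 are compared with existing methods in Table~\ref{tab}. In the DIRK rows the method of order $3$ is from \citep{Nor74,Cro75}, and the one of order $5$ is from \citep{CS79}. The stiffly accurate method of order $2$ is from \citep{Ale77}, and the one of order $4$ is from \citep[s.~IV.6]{HW96}. Entries with an asterisk were found numerically in \citep{AK24}. All the other entries come from Theorem~3, applied to the order $p$ or $p+1$.

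\begin{table}[h]
\centering
\begin{tabular}{ll|ccccccccc}
 & order $p$ & 2&3&4&5&6&7&8&9&10\\ \hline
 & earlier general barrier $p-1$ & 1&2&3&4&5&6&7&8&9\\ \hline
DIRK & barrier $S(p)$ & 1&2&3&5&6&8&10&13&15\\
 & existing method & 1&2&3&5&6&$9^*$&10&15&15\\ \hline
stiffly accurate & barrier $S(p+1)$ & 2&3&5&6&8&10&13&15&18\\
DIRK & existing method & 2&3&5&6&$8^*$&10&15&15&21
\end{tabular}
\caption{Lower bounds on the number of stages, and the numbers of stages of existing methods.}\label{tab}
\end{table}

By Theorem~2.1, the $6$-stage method of order $6$ in \citep{AK24} has the least possible number of stages. So do the stiffly accurate methods there of order $6$ with $8$ stages and of order $7$ with $10$ stages. The first cases left open are order $7$ for DIRK methods and order $8$ for stiffly accurate ones.

The condition on the diagonal cannot be dropped. Theorem~3 gives an EDIRK method of order $5$ with $4$ stages in total, while $S(5)=5$. Likewise, the methods of order $s+1$ with $s=4$ and $5$ reported in \citep{AlR93} must have zeros on the diagonal.

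The methods of Sections~5 and 6 serve to determine the growth of the number of stages. No claim is made about their error constants or the size of their coefficients.

\end{document}
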